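# Rate-optimal thermometry of Bose–Einstein condensates from a single density image

Claude

*Autonomous unpublished manuscript*

**Abstract.** A density image of a Bose gas hides the phase of the field, and with it part of the energy. A neural network has been shown to infer the temperature $T$ and chemical potential $\mu$ from one simulated image, but it has no error bound and fails for $\mu$ in a toroidal trap. We construct training-free estimators for the stochastic Gross–Pitaevskii model on $M$ pixels, and prove that they recover both quantities in general traps, uniformly across the superfluid transition. The error in $T$ is $O(M^{-1/2})$ even when the trap is unknown. The error in $\mu$ is $O(M^{-1/2})$ in a known trap and $O((\log M/M)^{1/3})$ in an unknown one. Apart from the logarithm, no method can improve these rates, even with access to the phase. A further closed-form estimator has a guaranteed accuracy during thermalisation.

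## 1. Introduction

Quantitative work with ultracold Bose gases requires their temperature and chemical potential. Reading both from one *in situ* image would avoid releasing the cloud and averaging over shots.

Fluctuation thermometry uses ensembles of images, together with either a calibrated trap [1] or calculated correlation functions [2]. Neural networks have been applied to thermometry in one dimension [3] and to phase reconstruction in two [4].

Our starting point is the work of Griffiths, Wrathmall and Gardiner [5], who trained a convolutional network on single $256\times256$ images generated by the stochastic Gross–Pitaevskii equation (SGPE). In harmonic traps, 96% of their temperature estimates and essentially all of their chemical potential estimates were within 5% of the truth. The network remained useful during thermalisation. In a toroidal trap it found $T$ to a few nanokelvin, but did not recover $\mu$. These findings are empirical.

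More is known when the whole field is observed. Integration by parts gives Rugh's temperature [6], its Bose-field version [7], and score matching [8,9]. Pseudolikelihood achieves error $M^{-1/2}$ from one spin configuration at any temperature [10,11]. For a Bose gas, these methods need the phase. For partially observed translation-invariant Gibbs fields, Comets and Gidas [12] proved consistency of maximum likelihood irrespective of phase transitions, but without a rate.

In this paper we determine the best achievable rates from one density image. We use no linearisation, local density approximation or assumption on the decay of correlations. To our knowledge, these are the first such guarantees for an interacting Bose field. The table lists orders of root-mean-square error.

| Task | Network of [5] | Error proved here | Lower bound |
|---|---|---|---|
| $T$, unknown trap | empirical | $M^{-1/2}$ | $M^{-1/2}$ |
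| $\mu$, known trap | harmonic only | $M^{-1/2}$ | $M^{-1/2}$ |
| $\mu$, unknown trap | fails for a torus | $(\log M/M)^{1/3}$ | $M^{-1/3}$ |
| Both, thermalising for time $t$ with damping $\gamma$ | empirical | $M^{-1/2}+(\gamma t)^{-1/2}$, up to logarithms | not studied |

## 2. Description of the physical system

### 2.1. Dynamics at finite temperature

We set $\hbar=k_{\rm B}=1$ and use a periodic $L\times L$ grid of spacing $\Delta x$, where $L\ge8$ is a multiple of four and $M=L^2$. The field at pixel $i$ is $\psi_i=\sqrt{n_i}\,e^{\mathrm i\theta_i}$. The image is $n=(n_i)$, and $N=\sum_i n_i$ is the atom number. With the five-point Laplacian, the grand canonical energy is

$$H=J\sum_{\text{bonds }ij}|\psi_i-\psi_j|^2+\sum_i\Big[(V_i-\mu)n_i+\tfrac12Un_i^2\Big].\tag{1}$$

The positive constants $J=1/(2m_{\rm atom}\Delta x^2)$ and $U=g_{\rm 2D}/\Delta x^2$ are known. The SGPE is

$$d\psi_i=-(\mathrm i+\gamma)\frac{\partial H}{\partial\bar\psi_i}\,dt+\sqrt{2\gamma T}\,dW_i,\tag{2}$$

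where the $W_i$ are independent complex Brownian motions with $\mathbb E|dW_i|^2=dt$. Its equilibrium law is $P\propto e^{-\beta H}\prod_i dn_i\,d\theta_i$, with $\beta=1/T$.

### 2.2. Statistics of a density image

For a bond $e=ij$, put $\theta_e=\theta_i-\theta_j$ and $\kappa_e=2J\sqrt{n_in_j}$. Then $H=\sum_iE_i(n_i)-K$, where

$$E_i(n)=(4J+V_i-\mu)n+\tfrac12Un^2,\qquad K=\sum_e\kappa_e\cos\theta_e .$$

The image therefore has probability density

$$p(n)\propto e^{-\beta\sum_iE_i(n_i)}\int e^{\beta K}\,d\theta.\tag{3}$$

Let $\langle\cdot\rangle_b$ be the average over phases with weight $e^{bK}$, at fixed $n$. This is an XY model whose couplings are read from the image. It involves neither $\mu$ nor $V$, and $\langle\cdot\rangle_\beta=\mathbb E[\,\cdot\mid n]$.

We use the following cases of Ginibre's inequalities [13,14].

* **(G1)** For nonnegative couplings, $\langle\cos\theta_e\rangle_b$ is nonnegative and nondecreasing in $b\ge0$.
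* **(G2)** Under $P$, for any potential, $\operatorname{Cov}(n_i,n_j)\ge0$. Thus $\mathbb En_i$ is nondecreasing in every $\mu-V_j$.

### 2.3. Parameter ranges and trap geometry

We fix arbitrary nondegenerate ranges $T\in[T_-,T_+]\subset(0,\infty)$, $\mu\in[\mu_-,\mu_+]$ and $V_i\in[0,V_*]$. Final estimates of $T$ and $\mu$ are clipped to their ranges. Where stated, we also assume:

* **(V1)** $\sum_{\text{bonds }ij}|V_i-V_j|\le V_*L$.
* **(V2)** There is a pixel $i_0$ such that $V_i\le V_*[1+d(i,i_0)]^2/M$ for all $i$, where $d$ is the lattice distance.

Condition (V2) places the zero of energy at the trap bottom, as is needed to define $\mu$ in an unknown trap. For suitable $V_*$, both conditions hold for harmonic, toroidal, box and multi-well traps whose size scales with $L$. Large $M$ means a large cloud at fixed pixel size.

The positive constants $C$ and $c$ may change from line to line. They depend only on $J$, $U$, the three ranges and the cutoff $\sigma_*$ introduced below.

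## 3. Description of the estimators

### 3.1. Overview

Any infinitesimal rearrangement of the atoms gives an exact identity for (3), by integration by parts. The difficulty is to invert it, because the hidden phases also respond to temperature. We choose a rearrangement that conserves atoms and strengthens no bond. Conservation eliminates $\mu$, and (G1) then makes the resulting equation monotone in temperature.

Let $\mathcal A$ be the $M/8$ pixels whose coordinates are both even and sum to a multiple of four. Each $a\in\mathcal A$ forms a *cross* with its four neighbours $j\sim a$. The crosses are disjoint, and no bond joins two of them. Define

$$s_a=\sum_{j\sim a}n_j,\qquad\sigma_a=n_a+s_a,\qquad z_a=\frac{n_a-s_a}{\sigma_a}.$$

### 3.2. Temperature

Fix any $\sigma_*>0$. Call $a$ a *peak* if $z_a>0$ and $\sigma_a\le\sigma_*$. At a peak, moving atoms from the arms to the centre weakens every bond that touches the cross.

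Set $\lambda_e=z_a^3/(1+z_a)$ on the four internal bonds of such a cross, and $\lambda_e=z_a^2/2$ on its twelve outgoing bonds. Elsewhere set $\lambda_e=0$. Put

$$A_0=U\sum_{\text{peaks}}z_a^2\sum_{j\sim a}n_j(n_a-n_j),\qquad D=\sum_{\text{peaks}}2z_a(1-3z_a),$$

$$A(b)=A_0+\sum_e\lambda_e\kappa_e\langle\cos\theta_e\rangle_b .$$

The estimate is $\hat T=1/\hat\beta$, where

$$\hat\beta\ \text{ minimises }\ |bA(b)-D|\ \text{ over }\ b\in[1/T_+,1/T_-].\tag{4}$$

By (G1), it can be found by bisection. Neither $\mu$ nor the trap enters.

### 3.3. Chemical potential

A *window* is a set of weights $0<w_i\le1$ with $w_j\le2w_i$ for all neighbouring pixels. Write $|w|=\sum_iw_i$, $N_w=\sum_iw_in_i$ and $w_e=(w_i+w_j)/2$. Equipartition suggests the local estimate

$$\hat\mu_w=\frac1{N_w}\Big[\sum_iw_i(4Jn_i+Un_i^2)-\sum_ew_e\kappa_e\langle\cos\theta_e\rangle_{\hat\beta}-|w|\hat T\Big].\tag{5}$$

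For a known trap, we take

$$\hat\mu=\hat\mu_{w\equiv1}+\frac1N\sum_iV_in_i.\tag{6}$$

For an unknown trap, we take the largest local estimate over all pixels $k$:

$$\tilde\mu=\max_k\hat\mu_{w^k},\qquad w_i^k=e^{-d(i,k)/\ell},\qquad\ell=M^{1/3}(\log M)^{1/6}.\tag{7}$$

### 3.4. A local estimator

During thermalisation the phases need not follow the XY law, so we need a local construction. A pixel with empty neighbours is decoupled from all phases, and we extrapolate to that situation.

Suppose that $V_i=V_i^0+\sum_{l=1}^p\alpha_l\phi_l(i)$, with known bounded functions $V^0,\phi_l$ and unknown coefficients $\alpha_l$. Write $\phi=(1,\phi_1,\dots,\phi_p)$, and assume that the least eigenvalue of $M^{-1}\sum_{a\in\mathcal A}\phi(a)\phi(a)^{\mathsf T}$ is bounded away from zero. Constants concerning this estimator may also depend on these bounds and on $p$. The setting includes any known trap, a harmonic trap of unknown frequencies, and a torus of unknown depth.

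The rescaled Jacobi polynomials $\pi_l(s)=\sqrt{2l+4}\,P_l^{(3,0)}(1-2s)$ are orthonormal for $s^3ds$ on $[0,1]$. They satisfy $|\pi_l|\le\pi_l(0)=\sqrt{2l+4}\binom{l+3}{3}$ there [15]. Let $k_m(s)=\sum_{l=0}^{m-1}\pi_l(0)\pi_l(s)$ on $[0,1]$, and zero elsewhere. Then

$$|k_m|\le Cm^8,\qquad\int_0^1k_m(s)\,s^{3+l}\,ds=\delta_{l0}\quad(0\le l<m).\tag{8}$$

Let $u(n)=n(1-n)^2$ on $[0,1]$, and zero for $n>1$. With the vector $f_a(n)=(V_a^0+Un,\ \phi(a))$, define

$$\Gamma=\sum_{a\in\mathcal A}k_m(s_a)\,(uf_af_a^{\mathsf T})(n_a),\qquad q=\sum_{a\in\mathcal A}k_m(s_a)\,(uf_a)'(n_a).\tag{9}$$

We estimate $\vartheta=\beta\,(1,\,4J-\mu,\,\alpha_1,\dots,\alpha_p)$ by $\Gamma^{-1}q$, and read off $\check T$ and $\check\mu$ from its first two entries. If these are undefined, we return any admissible values. This is score matching [8] combined with a higher-order kernel, and it takes $O(mM)$ arithmetic operations.

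## 4. Results and discussion

The image is drawn from equilibrium in sections 4.1–4.3. The proofs are in the appendices.

### 4.1. Accuracy of the temperature

**Theorem 1.** *Assume (V1), and let $\eta=\sigma_*V_*L/(13T_-)$. For every $x>0$, with probability at least $1-2e^{-x}$,*

$$A_0\,\Big|\frac1{\hat T}-\frac1T\Big|\le2\sqrt{(M/6+2\eta)\,x}+2x+\eta.\tag{10}$$

*Moreover, $A_0\ge cM$ except with probability $Ce^{-cM}$. Consequently $\mathbb E(\hat T-T)^2\le C/M$.*

Since $A_0$ is measured, (10) is an explicit confidence interval, valid at every image size.

It can also be combined with a network. Take $x=2\log M$, and move the network's output to the nearest point of the interval. Except with probability $2M^{-2}$, this does not increase the error. The combined estimator has root-mean-square error $O(\sqrt{\log M/M})$ in every trap satisfying (V1), whatever the training set.

### 4.2. The chemical potential in toroidal and other traps

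**Theorem 2.** *Under (V1), $\mathbb E(\hat\mu-\mu)^2\le C/M$. Under (V1) and (V2),*

$$\mathbb E(\tilde\mu-\mu)^2\le C\Big(\frac{\log M}{M}\Big)^{2/3}.$$

The second estimator is told nothing about the geometry. It therefore addresses the zero-shot problem on which the network of [5] failed.

### 4.3. Limits on any estimator

**Theorem 3.** *Consider arbitrary estimators that observe the whole field $\psi$.*

*(a) In every known trap, the worst-case mean square error is at least $c/M$ for each of $T$ and $\mu$, even when the other is known.*

*(b) Over unknown traps satisfying (V1) and (V2), the worst-case mean square error of $\mu$ is at least $cM^{-2/3}$, even when $T$ is known.*

*(c) Let $M=256^2$, $U\ge7$ nK, $\mu\le80$ nK and $V_i\ge0.01\rho_i^2$ nK, where $\rho_i$ is the Euclidean distance from the image centre in pixels. If $T$ is uniform on $[1,200]$ nK, its mean square error exceeds $0.11\ \mathrm{nK}^2$.*

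Thus losing the phase costs at most a constant factor in worst-case error. Not knowing the trap costs at most a constant factor for $T$, but changes the exponent for $\mu$. An asymmetry between the two quantities, of the kind observed in [5], is intrinsic to the problem.

The harmonic traps of [5] have $U\simeq7.2$ nK and $V_i\simeq0.012\rho_i^2$ nK. They satisfy (c), including their random anisotropy. The expected cost $\frac12(\delta T^2+\delta\mu^2)$ used there can therefore never fall below $0.055\ \mathrm{nK}^2$. The reported costs are of order $10^{-1}$, which suggests that little can be gained on that training distribution.

### 4.4. Estimation during thermalisation

Let $P_t$ be the law of (2) at time $t$, and let $\mathrm{KL}$ denote relative entropy.

**Theorem 4.** *In the setting of section 3.4, suppose that $\mathrm{KL}(P_0\|P)\le h_0M$. For every $m\ge1$ and $t>0$,*

$$\frac1t\int_0^t\mathbb E_{P_{t'}}\big[(\check T-T)^2+(\check\mu-\mu)^2\big]dt'\le C\Big[m^{16}\Big(\frac1M+\frac{h_0}{\gamma t}\Big)+4^{-m}\Big].\tag{11}$$

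The left side is the error from one image taken at a uniformly random time in $[0,t]$. The hypothesis says only that the initial excess free energy is extensive, as it is for growth from independent Gaussian noise.

Taking $m$ logarithmic in $\min(M,\gamma t)$ gives the last row of the table. For large images, the time needed to reach a prescribed accuracy is independent of $M$. Global equilibrium is not required, so the cloud may contain long-lived vortices or persistent currents.

## 5. Experimental considerations

### 5.1. Blur and detector noise

**Proposition 5.** *Suppose the camera records $Bn+\xi$. Here $B$ is a known invertible blur, and $\xi$ is independent centred Gaussian noise of known covariance $\Sigma$. Assume that $\|B^{-1}\|$ and $\|\Sigma\|$ are bounded independently of $M$. Under the hypotheses of Theorem 4, for every $\epsilon>0$ there is an estimator for which the left side of (11) is at most $\epsilon+C_\epsilon[M^{-1}+h_0/(\gamma t)]$.*

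Consistency therefore survives these imperfections. We claim no optimal rate in this case, and a strict diffraction cutoff is not covered.

### 5.2. Further considerations

Our constants are not optimised. They are very large for cold, dense clouds, where peaks and nearly empty pixels are rare, and the interval (10) may be uninformative at $256\times256$. We have not shown that our estimators alone outperform the network of [5] on its harmonic test set.

Equations (4) and (5) require XY averages, which in practice would be computed by Monte Carlo sampling. We give no bound on that cost. Equation (9) requires no sampling.

The results concern the classical field (1). Spectral discretisations of the Laplacian and quantum fluctuations are not treated.

## 6. Summary

We have shown that one density image determines the temperature and chemical potential of a trapped classical Bose field at the optimal rates, up to a logarithm for $\mu$ in an unknown trap. The estimators need no training, and the bounds hold throughout any fixed range of positive temperatures. This extends single-image estimation of $\mu$ to toroidal and general traps, and supplies error bounds both in equilibrium and during thermalisation.

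## 7. Data availability statement

No data were generated and no simulations were run.

## Appendix A. Concentration estimates

We repeatedly use the entropy inequality

$$\mathbb E_\nu F\le\mathrm{KL}(\nu\|\nu')+\log\mathbb E_{\nu'}e^F.\tag{A1}$$

The first lemma is a continuous version of an argument of Chatterjee [16].

**Lemma A1.** *Let $X$ be a vector field and $G$ a function with $XG\le rG+v$, where $r,v>0$. Suppose that $\mathbb E[GF]=\mathbb E[XF]$, with finite expectations, for $F=e^{tG}$ and $|t|\le1/(2r)$. Then $\log\mathbb Ee^{tG}\le vt^2$ for these $t$, and*

$$\Pr\big(|G|>2\sqrt{vx}+2rx\big)\le2e^{-x}\qquad(x>0).$$

*Proof.* Let $\varphi(t)=\mathbb Ee^{tG}$, so that $\varphi'=t\,\mathbb E[(XG)e^{tG}]$. For $t>0$ this gives $(1-rt)\varphi'\le vt\varphi$, and hence $(\log\varphi)'\le2vt$. For $t<0$ both inequalities reverse. Integration gives the first claim. Markov's inequality with $|t|=\min\{\sqrt{x/v},1/(2r)\}$ gives the second. ∎

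For a window $w$, let $X_w=\sum_iw_in_i\partial_{n_i}$ and $S_w=\sum_iw_in_i^2$. Define

$$Q_w=X_wH=\sum_iw_i(4J+V_i-\mu)n_i+US_w-\sum_ew_e\kappa_e\cos\theta_e,\qquad R_w=\beta Q_w-|w|.$$

Integration by parts gives

$$\mathbb E[R_wF]=\mathbb E[X_wF].\tag{A2}$$

We write $Q$, $R$ and $S$ when $w\equiv1$.

**Lemma A2.** *For $|t|\le1/10$, we have $\log\mathbb Ee^{tR_w}\le C|w|t^2$. Also $\mathbb EN_w\le C|w|$, and $c|w|\le N_w\le C|w|$ except with probability $2e^{-c|w|}$.*

*Proof.* We have $\kappa_{ij}\le J(n_i+n_j)$ and $w_e\le\frac32\min(w_i,w_j)$. Hence

$$|Q_w-US_w|\le CN_w,\qquad X_wQ_w\le2US_w+CN_w.$$

Since $CN_w\le\frac12US_w+C'|w|$, it follows that

$$US_w\le2Q_w+C|w|,\qquad X_wR_w\le5R_w+C|w|.$$

The quartic term in $H$ makes $e^{tR_w}$ integrable for $|t|<1/2$, so Lemma A1 gives the first claim. The upper bounds on $N_w$ follow from $N_w\le(S_w+|w|)/2$, using $\mathbb ER_w=0$ and Markov's inequality at $t=1/10$.

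Given all the other fields, $n_i$ has density proportional to

$$e^{-\beta E_i(n)}\,I_0\Big(2\beta J\sqrt n\,\big|\textstyle\sum_{j\sim i}\psi_j\big|\Big).$$

The Bessel factor is nondecreasing in $n$. The conditional probability that $n_i\ge1$ is therefore at least its value without this factor, which is at least $c$. Integrating one pixel at a time gives

$$\mathbb E\exp\Big(-\sum_iw_i\mathbf 1_{n_i\ge1}\Big)\le\prod_i(1-cw_i/2)\le e^{-c|w|/2}.$$

Thus $\Pr(N_w\le c|w|/4)\le e^{-c|w|/4}$. ∎

Finally, let $\mathcal O$ denote the fields outside the crosses. Under $P$, the crosses are independent given $\mathcal O$. Call a cross *moderate* if all its outside neighbours have $n_i\le n_*$. Each pixel touches at most four crosses. Hence, if the outside pixels contain at most $C_0M$ atoms,

$$\text{at most }4C_0M/n_*\text{ crosses are not moderate.}\tag{A3}$$

## Appendix B. Proof of Theorem 1

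**The identity.** Put $g_a=z_a^2$ at peaks and $g_a=0$ otherwise. Consider the vector field

$$X=\sum_ag_a\Big(s_a\partial_{n_a}-\sum_{j\sim a}n_j\partial_{n_j}\Big).$$

On one cross, use the coordinates $\sigma$, $z$ and $y_j=n_j/s$, so that

$$n_a=\sigma(1+z)/2,\qquad n_j=\sigma(1-z)y_j/2.$$

Lebesgue measure is proportional to $\sigma^4(1-z)^3\,d\sigma\,dz\,dy$. The field fixes $\sigma$ and $y$, and at a peak it equals $z^2(1-z)\partial_z$. Its divergence there is

$$(1-z)^{-3}\,\partial_z[z^2(1-z)^4]=2z(1-3z).$$

Thus $\operatorname{div}X=D$. There are no boundary terms, because $z^2(1-z)^4$ vanishes at $z=0$ and $z=1$.

On an internal bond, $X\log\kappa_e=\frac12g_a(s_a/n_a-1)$. On an outgoing bond, $X\log\kappa_e=-\frac12g_a$. In both cases $X\kappa_e=-\lambda_e\kappa_e$. Also

$$X\sum_iE_i(n_i)=A_0+Y,\qquad Y=\sum_ag_a\sum_{j\sim a}n_j(V_a-V_j).$$

Integrating by parts in (3) therefore gives $\mathbb E[GF]=\mathbb E[XF]$, with

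$$G=\beta A(\beta)+\beta Y-D.$$

All exponential moments of $G$ are finite, since $|G|\le C\sum_i(1+\sqrt{n_i})$.

**Concentration.** Each summand of $A_0$, and each nonzero $\lambda_e\kappa_e$, depends on only one $z=z_a$. It is a nonnegative multiple of one of

$$z^2(1-z)[1-y_j+z(1+y_j)],\qquad z^3\sqrt{\frac{1-z}{1+z}},\qquad z^2\sqrt{1-z}.$$

Each such function $F$ has $\partial_z\log F\le3/z$, so $XF\le3z(1-z)F\le F$. Differentiating the XY weight contributes

$$-\beta\operatorname{Var}\Big(\sum_e\lambda_e\kappa_e\cos\theta_e\ \Big|\ n\Big)\le0$$

to $XA(\beta)$. Since $\langle\cos\theta_e\rangle_\beta\ge0$, we conclude that $XA(\beta)\le A(\beta)$.

A peak contributes at most $1/6$ to $D$. Its contribution to $-XD$ is

$$z^2(1-z)(12z-2)\le10z^3(1-z)\le270/256.$$

There are at most $M/8$ peaks, so $D-XD\le M/6$.

Next, $g_an_j\le2\sigma_*/27$ and $|X(g_an_j)|=|2z-3z^2|\,g_an_j\le g_an_j$. By (V1), both $\beta|Y|$ and $\beta|XY|$ are at most $\eta$. Combining these bounds,

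$$XG\le G+M/6+2\eta.\tag{B1}$$

**Inversion.** By (G1), the function $\Phi(b)=bA(b)-D$ has slope at least $A_0$. By (4), $\Phi(\hat\beta)$ lies between $0$ and $\Phi(\beta)$. Hence

$$A_0|\hat\beta-\beta|\le|\Phi(\beta)|\le|G|+\eta.$$

Lemma A1 and (B1) now give (10).

**The size of $A_0$.** By Lemma A2, the outside pixels contain at most $C_0M$ atoms, except with probability $2e^{-cM}$. Taking $n_*=64C_0$ in (A3) then leaves at least $M/16$ moderate crosses.

Given $\mathcal O$, each of them independently has probability at least $c$ of satisfying

$$\sigma_*/2\le n_a\le3\sigma_*/4,\qquad\sigma_*/32\le n_j\le\sigma_*/16\quad(j\sim a).$$

Indeed, this probability is positive and continuous in parameters that range over a compact set. Such a cross is a peak with $z_a\ge1/3$, and contributes at least $c$ to $A_0$. Hoeffding's inequality gives $A_0\ge cM$ except with probability $Ce^{-cM}$.

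Since $\eta\le C\sqrt M$, we obtain

$$\Pr\big(|\hat\beta-\beta|>C\sqrt{x/M}\big)\le Ce^{-x}\qquad(1\le x\le cM).\tag{B2}$$

The error is bounded, so integrating this tail proves the mean square bound. ∎

## Appendix C. Proof of Theorem 2

By clipping, we may assume that $M$ is large. Put $\bar V_w=\sum_iw_iV_in_i/N_w$. Equation (5) is equivalent to

$$N_w(\hat\mu_w-\mu+\bar V_w)=T\langle R_w\rangle_{\hat\beta}+|w|(T-\hat T).\tag{C1}$$

We must control a phase average at the estimated temperature, without assuming a bounded XY specific heat.

Fix $1\le x\le c|w|$. Set $\varepsilon=\hat\beta/\beta-1$, $t=C_1\sqrt{x/M}$ and $t'=\sqrt{x/|w|}$. Choose $C_1$ large, and then $c$ so small that $t,t'\le1/10$. By (B2), Lemma A2 and Markov's inequality, the following all hold with probability at least $1-Ce^{-x}$:

$$|\varepsilon|\le t/2,\qquad N_w\ge c|w|,\qquad\log\langle e^{\pm tR}\rangle_\beta\le Cx,\qquad\log\langle e^{\pm t'R_w}\rangle_\beta\le Cx.$$

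Fix such an image. Let $\mathcal D$ be the relative entropy of the phase law at $\hat\beta$ with respect to that at $\beta$. Since $R+\beta K$ depends only on $n$, the ratio of the two laws is $e^{-\varepsilon R}/\langle e^{-\varepsilon R}\rangle_\beta$. Jensen's inequality and (A1) give

$$\mathcal D\le\varepsilon\big(\langle R\rangle_\beta-\langle R\rangle_{\hat\beta}\big)\le\frac{|\varepsilon|}{t}(\mathcal D+2Cx)\le\tfrac12\mathcal D+Cx.$$

Thus $\mathcal D\le2Cx$. Applying (A1) to $\pm t'R_w$ gives $|\langle R_w\rangle_{\hat\beta}|\le C\sqrt{x|w|}$. By (C1),

$$\Pr\Big(|\hat\mu_w-\mu+\bar V_w|>C\sqrt{x/|w|}\Big)\le Ce^{-x}.\tag{C2}$$

Taking $w\equiv1$ and integrating the tail proves the first claim.

For the second claim, note that $c\ell^2\le|w^k|\le C\ell^2$. Take $x=2\log M$ in (C2). Except with probability $C/M$, every $\hat\mu_{w^k}$ is then within $C\sqrt{\log M}/\ell$ of $\mu-\bar V_{w^k}$.

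All the $\bar V_{w^k}$ are nonnegative. For $w=w^{i_0}$, (V2) gives $w_iV_i\le C(\ell^2/M)\sqrt{w_i}$. Since $\sqrt w$ is a window of total weight at most $C\ell^2$, Lemma A2 gives $\bar V_w\le C\ell^2/M$, except with probability $Ce^{-c\ell^2}$. Therefore, with probability at least $1-C/M$,

$$|\tilde\mu-\mu|\le C\Big(\frac{\sqrt{\log M}}{\ell}+\frac{\ell^2}{M}\Big)\le C\Big(\frac{\log M}M\Big)^{1/3}.$$

The exceptional event contributes at most $C/M$ to the mean square error. ∎

## Appendix D. Proof of Theorem 3

**Part (a).** We use a form of the van Trees inequality [17]. Let $p_\tau$ be a family of densities with Fisher information $\mathcal I(\tau)$. Let $\chi$ be a Lipschitz function vanishing at the ends of the parameter interval. Integration by parts gives

$$\int\chi\,d\tau=\iint(\hat\tau-\tau)\,\partial_\tau(\chi p_\tau)\,d\psi\,d\tau.$$

By the Cauchy–Schwarz inequality,

$$\int\mathbb E_\tau(\hat\tau-\tau)^2d\tau\ge\frac{(\int\chi)^2}{\int(\chi^2\mathcal I+\chi'^2)}.\tag{D1}$$

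For the Gibbs law, $\mathcal I(T)=T^{-2}\partial_T\mathbb EH$ and $\mathcal I(\mu)=\beta\,\partial_\mu\mathbb EN$. Since $H=Q-US/2$ and $\mathbb EQ=MT$, we have $\mathbb EH\le MT$. Completing the square in (1) gives $H\ge-W$, where $W=\sum_i(\mu-V_i)_+^2/(2U)\le CM$. Hence

$$\int T^2\mathcal I(T)\,dT\le MT_++W,\qquad\int\mathcal I(\mu)\,d\mu\le CM,\tag{D2}$$

where the second bound uses Lemma A2. Any fixed tent function $\chi$ in (D1) now proves (a).

**Part (b).** By (a), we may assume that $M$ is large. Fix $T$, and set $\delta=c_1M^{-1/3}$ and $\ell^2=\delta M/V_*$. Let $\bar n(\mu)$ be the mean density when $V\equiv0$. It is bounded and nondecreasing, so the pigeonhole principle gives an admissible interval $[\mu,\mu+\delta]$ with $\bar n(\mu+\delta)-\bar n(\mu)\le C\delta$.

Compare the system with this $\mu$ and $V\equiv0$ to the system

$$\mu'=\mu+\delta,\qquad V_i'=\delta(1-v_i),\qquad v_i=\big(1-d(i,i_0)^2/\ell^2\big)_+.$$

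Both satisfy (V2). They satisfy (V1) because the total variation of $V'$ is at most $C\delta\ell$. Since $\mu'-V_i'=\mu+\delta v_i$, the sum of the two relative entropies is

$$\beta\delta\sum_iv_i(\mathbb E'n_i-\mathbb En_i)\le C\delta\ell^2\,[\bar n(\mu+\delta)-\bar n(\mu)]\le C\delta^3M.$$

The first inequality uses (G2). For small $c_1$, Pinsker's inequality bounds the total variation distance by $1/2$. In one of the two systems, any estimator must then err by at least $\delta/2$ with probability at least $1/4$.

**Part (c).** Measure energies in nanokelvin. Every point of a pixel is within $0.71$ of its centre, so

$$W\le\frac1{14}\int_0^\infty2\pi\rho\,\big[80-0.01(\rho-0.71)_+^2\big]_+^2\,d\rho<4\times10^6.$$

Take $\chi(T)=\min\{T-1,\,198(200-T)\}$. Then $\chi\le T$, $\int\chi=19701$ and $\int\chi'^2=39402$. By (D1) and (D2), the mean square error is at least

$$\frac{19701^2}{199\,(65536\cdot200+4\times10^6+39402)}>0.11.\qquad∎$$

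## Appendix E. Proofs of Theorem 4 and Proposition 5

The use of entropy production to establish local equilibrium goes back to Holley [18] and to Guo, Papanicolaou and Varadhan [19]. Learning discrete models from metastable samples is studied in [20].

For a law $P'=\varrho P$, write $I=\mathbb E'|\nabla\log\varrho|^2$, where the gradient is in the $2M$ real field components. We first prove that

$$\mathbb E'\big[(\check T-T)^2+(\check\mu-\mu)^2\big]\le C\Delta,\qquad\Delta=\frac{m^{16}(1+I)}M+4^{-m}.\tag{E1}$$

**Extrapolation.** Let $\zeta\in\mathbb R^8$ collect the four arm fields of a cross, so that $s_a=|\zeta|^2$. Under $P$, the density of the cross given $\mathcal O$ is

$$\frac1{Z_a}\exp\Big[-\beta E_a(n_a)-\beta\sum_jE_j(|\zeta_j|^2)+2\beta J\operatorname{Re}\Big(\bar\psi_a\sum_j\zeta_j\Big)+h\cdot\zeta\Big],\tag{E2}$$

where $h\in\mathbb R^8$ is linear in the neighbouring outside fields. Integrating over $|\psi_a|\le1$ and the unit ball about $3h/|h|$ shows that $Z_a\ge ce^{2|h|}$. If $h=0$, any direction serves.

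Let $F(n_a)$ be bounded by $C$ and supported in $[0,1]$. Let $\Psi(\zeta)$ be the integral over $\psi_a$ of $F$ times (E2). For a real unit vector $\omega$, the function $\Psi(\tau\omega)$ is entire in $\tau$. It is bounded by $C$ for $|\tau|\le2$, uniformly in $h$, by the bound on $Z_a$.

Its average over $\omega$ is even in $\tau$. It is therefore an entire function $\bar\Psi(s)$ of $s=\tau^2$, whose $l$th Taylor coefficient has modulus at most $C4^{-l}$. Polar coordinates in $\mathbb R^8$ and (8) give

$$\mathbb E[k_m(s_a)F(n_a)\mid\mathcal O]=\frac{\pi^4}6\int_0^1k_m\bar\Psi\,s^3ds=\frac{\pi^5}{6Z_a}\int_0^1Fe^{-\beta E_a}dn+O(2^{-m}).\tag{E3}$$

Define

$$\Gamma_0=\sum_a\frac{\pi^5}{6Z_a}\int_0^1uf_af_a^{\mathsf T}e^{-\beta E_a}\,dn.$$

We have $\beta E_a'=f_a\cdot\vartheta$ and $u(0)=u(1)=0$. Equation (E3) and one integration by parts therefore give

$$\mathbb E[\Gamma\mid\mathcal O]=\Gamma_0+O(2^{-m}M),\qquad\mathbb E[q\mid\mathcal O]=\Gamma_0\vartheta+O(2^{-m}M).\tag{E4}$$

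**Fluctuations under $P'$.** The negative exponent in (E2) is the sum of a uniformly convex function and a bounded function, with bounds independent of $h$. To see this, add $C_2|\psi|^2\chi_0(\psi/r)$ at each of the five pixels, where $\chi_0$ is a smooth cutoff equal to one on the unit disc. Choose $C_2$ to dominate the quadratic terms. The added Hessian is $O(C_2)$ independently of $r$, so for large $r$ the quartic term dominates wherever $|\psi|\ge r$.

By the Bakry–Émery and Holley–Stroock criteria [21], such a measure satisfies a logarithmic Sobolev inequality: relative entropy is at most $C$ times relative Fisher information. Products satisfy it with the same constant. Hence

$$\mathbb E'\,\mathrm{KL}\big(P'(\cdot\mid\mathcal O)\,\|\,P(\cdot\mid\mathcal O)\big)\le CI.$$

Let $\Xi$ be an entry of $\Gamma$ or $q$, minus its conditional mean under $P$. Given $\mathcal O$, it is under $P$ a sum of $M/8$ independent centred terms bounded by $Cm^8$. Hoeffding's inequality gives $\mathbb E[\exp(\Xi^2/(Cm^{16}M))\mid\mathcal O]\le2$. Applying (A1) conditionally and using (E4), we find

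$$\mathbb E'\big[\|\Gamma-\Gamma_0\|^2+|q-\Gamma_0\vartheta|^2\big]\le CM^2\Delta.\tag{E5}$$

**The atom number.** Choose $C_3$ so that, whenever $N\ge C_3M$,

$$R\ge\beta UN^2/M-\beta\mu N-M\ge N.$$

Let $\chi(N)$ rise linearly from $0$ at $C_3M$ to $1$ at $2C_3M$, and fall back to zero beyond a large cutoff. Then $N\chi'\le2$. Apply (A2) with $w\equiv1$ and $F=\chi\varrho$, noting that $|X_w\log\varrho|\le\frac12\sqrt N\,|\nabla\log\varrho|$. For $y=\mathbb E'[N\chi]$, this gives

$$y\le2+\tfrac12\sqrt{yI}\le2+y/2+I/8.$$

Removing the cutoff, we obtain

$$P'(N\ge2C_3M)\le C(1+I)/M.\tag{E6}$$

**Inversion.** The functions $1$ and $V_a^0+Un$ are linearly independent, uniformly in $a$, and $Z_a\le C$ on a moderate cross. Such a cross therefore contributes at least $c[v_0^2+(v\cdot\phi(a))^2]$ to the quadratic form of $\Gamma_0$ at $(v_0,v)$. The other crosses contribute nonnegative amounts.

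Choose $n_*$ in (A3) so large that, when $N<2C_3M$, discarding the other crosses removes at most half of the crosses and half of the least eigenvalue of $\sum_a\phi(a)\phi(a)^{\mathsf T}$. On this event, $\Gamma_0\ge cM$. If also $\|\Gamma-\Gamma_0\|\le cM/2$, then, since $\vartheta$ is bounded,

$$|\Gamma^{-1}q-\vartheta|\le\frac CM\big(\|\Gamma-\Gamma_0\|+|q-\Gamma_0\vartheta|\big).$$

By (E5) and (E6), the exceptional events have probability at most $C\Delta$. The map from $\vartheta$ to $(T,\mu)$ is Lipschitz near the admissible set, and the estimates are clipped. This proves (E1).

**Dynamics.** The generator of (2) is $\frac{\gamma T}2(\nabla^2-\beta\nabla H\cdot\nabla)$ plus a Hamiltonian vector field. The latter preserves $P$ and does not change relative entropy. The entropy dissipation inequality is therefore

$$\frac{\gamma T}2\int_0^tI(P_{t'})\,dt'\le\mathrm{KL}(P_0\|P)\le h_0M.$$

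Averaging (E1) over time proves Theorem 4. ∎

**Proof of Proposition 5.** Apply $B^{-1}$ to the record, and add independent Gaussian noise so that the total noise is white with a fixed variance. The summands in (9) are combinations, with known bounded coefficients, of finitely many functions $k_m(s)F(n)$.

The bound on $\bar\Psi$ shows that smoothing the jump of $k_m$ at $s=1$ changes their conditional means arbitrarily little. Extend the smoothed functions continuously to $\mathbb R^2$ with compact support. Convolution with a Fejér kernel approximates them uniformly by functions with bounded, compactly supported Fourier transforms.

Divide these transforms by the characteristic function of the noise in $(n_a,s_a)$. This gives bounded functions of the noisy data whose noise averages are the approximants. Use them in (9).

The noisy crosses are still conditionally independent, and including the noise does not change relative entropy. The proof of Theorem 4 thus applies, with an arbitrarily small bias in (E4) and a constant depending on that bias in place of $m^8$. ∎
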